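# A short proof of a stronger bound for triple systems without a Berge pentagon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ergemlidze, Győri and Methuku proved that a 3-uniform hypergraph on $n$ vertices with no Berge cycle of length five has fewer than $(0.254+o(1))n^{3/2}$ hyperedges. We give a short, self-contained proof of the stronger bound $\frac14 n^{3/2}+O(n)$.

## 1. Introduction

A *Berge pentagon* in a 3-uniform hypergraph $H$ consists of distinct vertices $v_1,\dots,v_5$ and distinct triples $h_1,\dots,h_5\in H$ with $v_i,v_{i+1}\in h_i$, where indices are taken modulo 5. Let $\mathrm{ex}_3(n,C_5)$ be the maximum number of triples in an $n$-vertex 3-uniform hypergraph with no Berge pentagon.

Bollobás and Győri [1] proved
$$(1+o(1))\frac{n^{3/2}}{3\sqrt3}\le \mathrm{ex}_3(n,C_5)\le \sqrt2\,n^{3/2}+4.5n .$$
Ergemlidze, Győri and Methuku [4] improved the upper bound to $(0.254+o(1))n^{3/2}$. To our knowledge this is the best previous bound, and no other proof of it has appeared.

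The constant $1/(3\sqrt3)$ is known to be correct under stronger hypotheses. For linear hypergraphs this was shown in [3]. Cui, Győri, Zhang and Zhu [2] recently showed it for the number of triangles in a $C_5$-free graph, and for hypergraphs with no Berge cycle of length 3, 4 or 5.

We prove the following, which implies the main theorem of [4].

**Theorem.** $\ \mathrm{ex}_3(n,C_5)\le \frac14 n^{3/2}+O(n)$.

**The idea.** In an $n$-vertex graph without isolated vertices, let $N(a)$ be the neighbourhood of $a$, and put $d(a)=|N(a)|$ and $s(a)=\sum_{x\in N(a)}d(x)$. Two applications of the Cauchy–Schwarz inequality give
$$\sum_a\frac{d(a)^2}{s(a)}\le\sum_a\sum_{x\in N(a)}\frac1{d(x)}=n
\qquad\text{and hence}\qquad \sum_a\frac{d(a)}{\sqrt{s(a)}}\le n .$$
With $\sigma(a)=\sqrt{n/s(a)}$, the last inequality reads
$$\sum_{\text{edges }ab}\bigl(\sigma(a)+\sigma(b)\bigr)\le n^{3/2}. \tag{1}$$

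We apply (1) to the graph of pairs covered by $H$, and regard $\sigma(a)+\sigma(b)$ as the weight of the edge $ab$. We then delete the triples of $H$ a few at a time. Up to a small error, each step uncovers pairs of total weight at least 4 per deleted triple.

**What is new.** The proof in [4] decomposes the graph of covered pairs into triangles, 2-paths and copies of $K_4$. It proves a separate estimate for the 3-paths starting in each kind of piece, compares the total with the Blakley–Roy inequality, and optimizes over two parameters. Our weighting replaces all of these steps. One short lemma on second neighbourhoods (Lemma 3) serves in place of the three estimates. Convexity is applied locally, so nothing is lost by mixing different kinds of pieces, and this gives the better constant.

The local structural ideas are due to [4]. Lemmas 1, 2 and 4 below are pared-down versions of lemmas there, with new or shortened proofs, and the cycles used in Lemma 3 also occur there. Inequality (1) is in the spirit of localized extremal inequalities such as those of [5]. We use no result from these papers.

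## 2. Four lemmas

Throughout, $H$ is a 3-uniform hypergraph on $n$ vertices with no Berge pentagon. For $F\subseteq H$, let $\partial F$ be the set of pairs contained in triples of $F$. Let $G$ be the graph on the vertices of $H$ with edge set $\partial H$. The symbols $N,d,s,\sigma$ refer to $G$, as do the following:

- $\Delta$ is the maximum degree, and $e(X)$ is the number of edges inside a vertex set $X$.
- $R(a)$ is the set of vertices at distance exactly two from $a$.
- For an edge $ab$, we put $\tau(ab)=|N(a)\cap N(b)|$. Note that $\tau(ab)\ge1$.

For each edge $xy$, fix a triple $h(xy)\in H$ containing it. Disjoint edges cannot lie in one triple. So five triples covering the five edges of a 5-cycle, in order, form a Berge pentagon as soon as *cyclically consecutive* triples are different.

**Lemma 1.** *For every vertex $a$, we have $e(N(a))\le 5d(a)$.*

*Proof.* From $G[N(a)]$ delete the edges $h(ax)\setminus\{a\}$ for $x\in N(a)$. There are at most $d(a)$ of them. If more than $4d(a)$ edges remain, then repeatedly deleting vertices of degree at most 4 leaves a nonempty graph of minimum degree at least 5. In it, greedily choose a path $x_1x_2x_3x_4$ with
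$$x_3\notin h(x_1x_2),\qquad x_4\notin h(x_2x_3)\cup h(ax_1).$$
This is possible because at most four neighbours are excluded at each step.

The edges $x_1x_2$ and $x_3x_4$ were not deleted, so $h(ax_1)\ne h(x_1x_2)$ and $h(ax_4)\ne h(x_3x_4)$. Hence the fixed triples along the cycle $ax_1x_2x_3x_4$ form a Berge pentagon, a contradiction. ∎

**Lemma 2.** *For every vertex $a$, we have $s(a)\le 2|R(a)|+21d(a)$.*

*Proof.* Write $N=N(a)$ and $R=R(a)$, and let $e(N,R)$ count the edges between these sets. Then $s(a)=d(a)+2e(N)+e(N,R)$. By Lemma 1 it suffices to prove
$$e(N,R)\le 2|R|+2e(N). \tag{2}$$

Suppose $v\in R$ has at least three neighbours in $N$. Choose two of them, $y_1$ and $y_2$, with $h(ay_1)\ne h(ay_2)$, and call the edges from $v$ to $N\setminus\{y_1,y_2\}$ *surplus*. Do this for every such $v$.

Charge each non-surplus edge between $N$ and $R$ to its end in $R$. Now let $xv$ be a surplus edge with $x\in N$ and $v\in R$, and write $h(xv)=xvw$. Since $v$ is not adjacent to $a$, we have $w\ne a$, so $w\in N\cup R$.

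*If $w\in R$, charge $xv$ to $w$.* We claim that $xvw$ is the only triple that contains $w$ and meets $N$. Suppose another triple $g$ contains $w$ and some $z\in N$. Choose $y\in\{y_1,y_2\}$ with $h(ay)\ne h(az)$. Then $y\notin\{x,z\}$, and the cycle $ayvwz$ with the triples
$$h(ay),\quad h(yv),\quad xvw,\quad g,\quad h(za)$$
is a Berge pentagon. (Here we use that $a$ is adjacent to neither $v$ nor $w$.) This proves the claim. It follows that the only edges charged to $w$ are $xv$ and $xw$.

*If $w\in N$, charge $xv$ to the edge $xw$.* We claim that there is no triple $xwv'$ with $v'\in R\setminus\{v\}$. Suppose there is one, and choose a neighbour $y$ of $v$ in $N\setminus\{x,w\}$. The triple $h(ay)$ misses $x$ or $w$. These two vertices play symmetric roles in the claim, so assume it misses $x$. Then the cycle $axwvy$ with the triples
$$h(ax),\quad xwv',\quad xwv,\quad h(vy),\quad h(ya)$$
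is a Berge pentagon. This proves the claim. It follows that only $xv$ and $wv$ can be charged to $xw$.

Thus each vertex of $R$ and each edge inside $N$ is charged at most twice, which proves (2). ∎

Call an edge $ab$ *flexible* if there is a triple $abc\in H$ such that $ac$ or $bc$ lies in a second triple of $H$.

**Lemma 3.** *If $ab$ is flexible, then $|R(a)\cap R(b)|\le 2\tau(ab)\Delta$.*

*Proof.* By symmetry, assume that $abc$ and $bcc'$ are distinct triples. Put $Z=(N(a)\cap N(b))\cup\{c'\}$, so that $c\in Z$ and $|Z|\le 2\tau(ab)$. It suffices to show that every $v\in R(a)\cap R(b)$ has a neighbour in $Z$.

Suppose $v$ has none, and take paths $axv$ and $byv$. Then $x,y\notin Z\cup\{a,b\}$, and in particular $x\ne y$. Cover the cycle $axvyb$ by
$$h(ax),\quad h(xv),\quad h(vy),\quad h(yb),\quad abc .$$
The vertex $v$ is adjacent to neither $a$ nor $b$, and $abc$ contains neither $x$ nor $y$. So the only consecutive triples that can coincide are $h(xv)$ and $h(vy)$. They must coincide, and hence $xvy\in H$. But then the cycle $axybc$ with the triples
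$$h(ax),\quad xvy,\quad h(yb),\quad bcc',\quad abc$$
is a Berge pentagon, a contradiction. ∎

For $F\subseteq H$, a pair is *shared in $F$* if it lies in at least two triples of $F$. Two distinct triples are *adjacent* if they have a pair in common. The *components* of $F$ are taken with respect to this adjacency. We write $K_4^3$ for the family of all four triples on four vertices.

**Lemma 4.** *Suppose every triple of $F\subseteq H$ has at least two pairs shared in $F$. Then each component $B$ of $F$ either satisfies $|\partial B|=2|B|$ or is a $K_4^3$.*

*Proof.* By the hypothesis, for every $t\in B$ and every vertex $v\in t$, some triple of $B$ adjacent to $t$ contains $v$.

First suppose $B$ contains triples $ox_1x_2,\ ox_2x_3,\ ox_3x_4$ on five distinct vertices. Let $f\in B$ be any triple adjacent to $ox_1x_2$ and containing $x_1$. Let $g\in B$ be any triple adjacent to $ox_3x_4$ and containing $x_4$. Neither $f$ nor $g$ is one of the three given triples.

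The triples $f$ and $ox_1x_2$ cover the edges $x_2x_1$ and $x_1o$ in some order. Likewise, $g$ and $ox_3x_4$ cover $ox_4$ and $x_4x_3$ in some order. Together with $ox_2x_3$, they form a Berge pentagon on $x_2x_1ox_4x_3$ unless $f=g$. Hence $f=g$. The third vertex of this triple lies in $\{o,x_2\}\cap\{o,x_3\}$, so $f=ox_4x_1$.

Since $f$ was arbitrary, the pairs $ox_1$ and $x_1x_2$ lie in no triple of $F$ outside
$$W=\{ox_1x_2,\ ox_2x_3,\ ox_3x_4,\ ox_4x_1\}.$$
Rotating the indices gives the same conclusion for all eight pairs of $\partial W$. Thus $B=W$ and $|\partial B|=2|B|$.

Now suppose $B$ contains no such three triples. Then any two triples of $B$ that are adjacent to $t\in B$ along different pairs have the same vertex outside $t$. Since $t$ has at least two shared pairs, $t$ and all its neighbours in $B$ lie in one set of four vertices. Adjacent triples give the same set, namely their union, so $B$ lies on four vertices. As $|B|\ge3$, either $B$ has three triples and covers six pairs, or $B$ is a $K_4^3$. ∎

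## 3. Proof of the theorem

We prove $|H|\le\frac14n^{3/2}+Cn$, with $C=125\cdot420^2$, by induction on $n$. This is trivial for $n\le2$. If some vertex lies in at most $\sqrt n/4$ triples, delete it and apply induction, using $(n-1)^{3/2}+\sqrt n\le n^{3/2}$.

So assume that every vertex lies in more than $\sqrt n/4$ triples. The triples through $a$ give distinct edges inside $N(a)$, so Lemma 1 gives $d(a)\ge\sqrt n/20$ for all $a$. Lemma 2 then gives $d(a)\sqrt n/20\le s(a)\le 21n$. Hence $\Delta\le420\sqrt n$.

**The weights.** Put $\varepsilon=\Delta/n$, and give each edge $ab$ the positive weight
$$\mu(ab)=\sigma(a)+\sigma(b)+100\,\varepsilon\,\tau(ab).$$
The last term serves only to absorb errors. The weight of a set of edges is the sum of their weights. By Lemma 1, $\sum_{ab}\tau(ab)=\sum_x e(N(x))\le5n\Delta$. Therefore (1) gives
$$\mu(\partial H)\le n^{3/2}+500\Delta^2\le n^{3/2}+4Cn. \tag{3}$$

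**Lower bounds on the weights.** Let $K$ be a set of $k\in\{1,2,4\}$ vertices in which every pair is a flexible edge. Let $T$ be the sum of $\tau$ over these pairs, so $T=0$ if $k=1$. By inclusion–exclusion and Lemma 3, $\sum_{a\in K}|R(a)|\le n+2T\Delta$. Lemma 2 now gives
$$\sum_{a\in K}s(a)\le 2n+4T\Delta+84\Delta=2n\bigl(1+(2T+42)\varepsilon\bigr).$$
By the convexity of $u^{-1/2}$, and since $(1+u)^{-1/2}\ge1-u/2$ for $u\ge0$,
$$\frac1k\sum_{a\in K}\sigma(a)\ \ge\ \sqrt{\frac{kn}{\sum_{a\in K}s(a)}}\ \ge\ \sqrt{\frac k2}\,\bigl(1-(T+21)\varepsilon\bigr).$$
The three values of $k$ give the following bounds.

**(a)** *Every edge has weight at least $\sqrt2$.* Take $k=1$ at each end, and use $21\sqrt2\le100$.

**(b)** *Every flexible edge has weight at least $2$.* Take $k=2$, and use $2(T+21)\le100T$ for $T\ge1$.

**(c)** *The six edges covered by a $K_4^3$ in $H$ have total weight at least $12\sqrt2>16$.* These edges are all flexible, and each of the four vertices lies in three of them. Take $k=4$, and use $12\sqrt2\,(T+21)\le100T$ for $T\ge6$.

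**Deleting the triples.** Keeping the weights fixed, we show by induction on $|F|$ that
$$\mu(\partial F)\ge4|F|\qquad\text{for every }F\subseteq H. \tag{4}$$
This is clear if $F$ is empty. Otherwise it suffices to delete a nonempty set of triples from $F$ so that $\mu(\partial F)$ drops by at least 4 per deleted triple.

- If some triple has no pair shared in $F$, delete it. By (a), the weight drops by at least $3\sqrt2>4$.
- If some triple has exactly one pair shared in $F$, delete it. Its other two pairs are flexible and disappear from $\partial F$. By (b), the weight drops by at least 4.
- Otherwise every triple has at least two pairs shared in $F$, so every edge of $\partial F$ is flexible. Delete a component $B$. The weight drops by $\mu(\partial B)$, which is at least $4|B|$ by Lemma 4, (b) and (c).

This proves (4). Taking $F=H$ and using (3), we obtain $4|H|\le n^{3/2}+4Cn$. ∎
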